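\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\jump}{\vskip 2mm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\zero}{\boldsymbol{0}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ques}{Question}

\begin{document}
\title[An index formula for the minimal Tjurina number]{The minimal Tjurina number of a plane branch from an index formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the closed formula for the minimal Tjurina number in the equisingularity class of a plane branch, and of the resulting inequality $\mu/\tau<4/3$. Both follow from one identity, which computes $\mu-\tau$ by counting the zeros of a vector field tangent to the curve before and after a resolution. The proof uses neither deformation theory nor the dimension of the moduli space, and it yields the inequality for all reduced plane curves.
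\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\CC\{x,y\}$ be a reduced equation of a singular germ of plane curve $(C,\zero)$. Its Milnor and Tjurina numbers are
\[
\mu:=\dim_\CC\frac{\CC\{x,y\}}{(f_x,f_y)},\qquad
\tau:=\dim_\CC\frac{\CC\{x,y\}}{(f,f_x,f_y)}.
\]
When the curve moves in its equisingularity class, $\mu$ stays fixed while $\tau$ may vary. We write $\tau_{min}$ for the least value of $\tau$ in the class, which by semicontinuity is also its generic value. Dimca and Greuel \cite{DG} asked how small this value can be.

\begin{ques}\label{q:DG}
Does every reduced singular germ of plane curve satisfy $\mu/\tau<4/3$?
\end{ques}

For branches, the first computations of $\tau_{min}$ were recursive or algorithmic, see Delorme \cite{Del}, Brian\c{c}on, Granger and Maisonobe \cite{BGM}, and Peraire \cite{Per}. Alberich-Carrami\~nana, Almir\'on, Blanco and Melle-Hern\'andez \cite{AABM} found a closed formula and used it to answer Question \ref{q:DG} for branches. Genzmer and Hernandes \cite{GH} did so independently. If $d_p+2$ denotes the multiplicity of the reduced total transform of the curve at a centre $p$ of its resolution, the formula amounts to
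\begin{equation}\label{eq:main}
\mu-\tau_{min}=\sum_p\big\lfloor d_p^2/4\big\rfloor .
\end{equation}

\jump

Both proofs rest on the work of Genzmer \cite{Gen}. He builds an auxiliary foliation, deforms it by cohomological methods, and deduces that a generic branch has a balanced Saito basis. This gives the generic dimension of the moduli space. In \cite{AABM} that dimension is combined with Teissier's deformation theory of the monomial curve and with a formula of Wall and Mattei. Fortuny Ayuso and Rib\'on \cite{FR} later reproved the dimension formula through a long algorithmic construction of bases of K\"ahler differentials, and Genzmer \cite{Gen2} obtained an algorithm for reducible curves.

\jump

Question \ref{q:DG} was also studied by Wang \cite{Wang}, by means of blow-ups. Almir\'on \cite{Alm} settled it for all reduced curves, by applying theorems of Wahl and Tomari on the geometric genus to the surface $z^2+f=0$.

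\jump

The purpose of this note is to prove \eqref{eq:main} directly, see Theorem \ref{thm:main}, using none of these results. A vector field $\theta$ tangent to $C$, with an isolated zero, determines integers $a_p$. Proposition \ref{prop:index} states that
\[
\mu-\tau=\sum_p a_p(d_p-a_p)+z(\theta)-z(\widetilde\theta),
\]
where $z(\theta)$ and $z(\widetilde\theta)$ count the zeros of $\theta$, as a logarithmic vector field, before and after the resolution. On every curve there is a field with $z(\theta)=0$. This bounds $\mu-\tau$ by the right-hand side of \eqref{eq:main} and already answers Question \ref{q:DG}. For equality it is enough to exhibit one branch in the class carrying one field with $z(\widetilde\theta)=0$ and $a_p=\lfloor d_p/2\rfloor$. Generic curves never have to be studied.

\jump

Several ingredients come from earlier work. The foliation of Section \ref{sec:branch} is a form of Genzmer's auxiliary foliation \cite[\S 2]{Gen}, and we build it by the gluing method of Lins Neto \cite{LN}. Lemma \ref{lem:graph} corresponds to a combinatorial proposition proved in \cite[\S 2]{Gen} by induction and tables of cases. Here it follows from a parity identity. The expression of $\mu-\tau$ through the cofactors of a Saito basis appears in \cite{GH}. The index formula is in the spirit of the local Chern classes of Wahl \cite{Wahl} and Langer \cite{Lan}, of G\'omez-Mont's formula for the index of a vector field \cite{GM}, and of the bounds of du Plessis and Wall for projective curves \cite{dPW}. Our contribution is the observation that this one identity gives both halves of \eqref{eq:main}.

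\section{Preliminaries}

We fix notation and recall some classical facts, for which we refer to \cite{Cas, Wall}. Let $(C,\zero)$ be reduced, with multiplicity $n\geq2$ and $b$ branches. Let $\pi:(S,E)\to(\CC^2,\zero)$ be its minimal embedded resolution, with reduced exceptional divisor $E$. The strict transform $\widetilde C$ is smooth, and $D:=\widetilde C+E$ has normal crossings. Sums over $p$ run over the points blown up by $\pi$.

\jump

Let $e_p\geq1$ be the multiplicity of the strict transform of $C$ at $p$. Write $q\to p$ when $q$ is proximate to $p$. Let $r_p$ be the number of points to which $p$ is proximate, so that $r_p$ is $0$ at the origin, $1$ at a free point and $2$ at a satellite point. Set
\[
d_p:=e_p+r_p-2 .
\]

Let $E_p$ and $E_p^*$ be the strict and total transforms on $S$ of the curve created by blowing up $p$. The $E_p^*$ form a basis of the group of divisors supported on $E$. They are pairwise orthogonal and have self-intersection $-1$, so the intersection form is negative definite. Moreover,
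\[
E_p=E_p^*-\sum_{q\to p}E_q^*,\qquad K_S=\sum_pE_p^*,\qquad \widetilde C\cdot E_p^*=e_p .
\]
It follows that
\begin{equation}\label{eq:KD}
E=\sum_p(1-r_p)E_p^*,\qquad (K_S+D)\cdot E_p^*=d_p .
\end{equation}
Milnor's formula and the equality $b=\widetilde C\cdot E$ give, respectively,
\begin{equation}\label{eq:milnor}
\mu=\sum_pe_p(e_p-1)-b+1,\qquad b=n-\sum_{p\ \mathrm{sat.}}e_p .
\end{equation}

\jump

The vector fields tangent to a reduced curve $Y$ on a smooth surface form a reflexive sheaf, hence a vector bundle $T(-\log Y)$ of rank two \cite[(1.7)]{Sai}. A local frame is called a \emph{Saito basis}. For $Y=\{x=0\}$ one may take $x\partial_x,\partial_y$, and for $Y=\{xy=0\}$ one may take $x\partial_x,y\partial_y$. In particular, $\det T(-\log D)=\OO_S(-K_S-D)$.

\jump

Finally, let $V$ be a complex vector bundle of rank two on a closed oriented $4$--manifold. Then $c_2(V)$ is its Euler number, that is, the sum of the indices of any continuous section with finitely many zeros. For the complex orientation, an isolated zero of a holomorphic section $(h_1,h_2)$ has index $\dim_\CC\CC\{x,y\}/(h_1,h_2)$.

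\section{The index formula for a tangent vector field}\label{sec:index}

Fix a Saito basis $\theta_1,\theta_2$ of $(C,\zero)$. Let $\theta=h_1\theta_1+h_2\theta_2$, where $h_1,h_2\in\CC\{x,y\}$ have no common factor, and put
\[
z(\theta):=\dim_\CC\CC\{x,y\}/(h_1,h_2).
\]
Outside $E$, the map $\pi$ identifies $T(-\log D)$ with $T(-\log C)$. Thus $\theta$ lifts to a meromorphic section of $T(-\log D)$ with no zeros or poles outside $E$. Its orders along the components of $E$ define a divisor, which we write as
\[
A_\theta=\sum_pa_pE_p^*,\qquad a_p\in\mathbb{Z}.
\]
The lift is then a holomorphic section $\widetilde\theta$ of $T(-\log D)\otimes\OO_S(-A_\theta)$ with finitely many zeros. Let $z(\widetilde\theta)\geq0$ be the sum of their indices.

\begin{proposition}\label{prop:index}
With this notation,
\[
\mu-\tau=\sum_pa_p(d_p-a_p)+z(\theta)-z(\widetilde\theta).
\]
\end{proposition}

\begin{proof}
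Let $B$ be a small closed ball around the origin, and take $S=\pi^{-1}(B)$. Glue $S$ to $B$ along their boundaries by $\pi$. The result is a closed $4$--manifold $M$, which we orient by the complex orientation on $S$ and the opposite one on $B$. Zeros on $B$ therefore count negatively. The bundles $T(-\log D)$ on $S$ and $T(-\log C)$ on $B$ glue to a complex vector bundle $V$ on $M$.

The form $df/f$ and its pull-back define a section of the dual bundle $V^*$. This section has no zeros on $S$. Indeed, $df\neq0$ outside the origin. At a point of $D$ we can write $f\circ\pi$ as a unit times $x^\alpha y^\beta$ with $\alpha>0$, and at that point the section takes the value $\alpha$ on $x\partial_x$.

On $B$ the section has components $g_i=\theta_i(f)/f$. They generate the ideal of all $g$ such that $gf\in(f_x,f_y)$. Multiplication by $f$ therefore gives an isomorphism
\[
\CC\{x,y\}/(g_1,g_2)\cong(f,f_x,f_y)/(f_x,f_y),
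\]
and so $c_2(V)=c_2(V^*)=-(\mu-\tau)$.

The line bundle $\OO_S(-A_\theta)$ is canonically trivial outside $E$. Extend it trivially over $B$ to a line bundle $H$ on $M$, so that $c_1(H)$ is Poincar\'e dual to $-A_\theta$. The sections $\widetilde\theta$ on $S$ and $\theta$ on $B$ glue to a section of $V\otimes H$. Counting its zeros,
\begin{align*}
z(\widetilde\theta)-z(\theta)=c_2(V\otimes H)&=c_2(V)+c_1(V)c_1(H)+c_1(H)^2\\
&=-(\mu-\tau)+(K_S+D)\cdot A_\theta+A_\theta^2 .
\end{align*}
By \eqref{eq:KD}, the last two terms add up to $\sum_p(a_pd_p-a_p^2)$.
\end{proof}

\begin{corollary}\label{cor:bound}
Every reduced singular germ of plane curve satisfies
\[
\mu-\tau\leq\sum_p\big\lfloor d_p^2/4\big\rfloor .
\]
\end{corollary}

\begin{proof}
Take $\theta=\theta_1$, so that $z(\theta)=0$, and use that $a(d-a)\leq\lfloor d^2/4\rfloor$ for all integers $a$ and $d$.
\end{proof}

\section{The construction of an extremal branch}\label{sec:branch}

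In this section $(C,\zero)$ is a singular branch, and we construct a branch equisingular to it for which Corollary \ref{cor:bound} is an equality. Number the centres $p_0,\dots,p_N$ in the order in which they are blown up, and use the index $i$ in place of $p_i$. We look for a vector field whose divisor is
\[
A:=\sum_i\lfloor d_i/2\rfloor\,E_i^* .
\]

Let $v_i:=(D-E_i)\cdot E_i$ be the number of other components of $D$ that meet $E_i$. We recall the shape of the resolution of a branch. The last centre is satellite with $e_N=1$. The curve $\widetilde C$ meets only $E_N$, and $v_N=3$. For $i<N$, the curve $E_i$ meets exactly one $E_j$ with $j>i$, and then $j\to i$.

Consequently each $E_i$ meets $v_i-1\leq r_i$ earlier components. In particular $v_0=1$ and $v_i\leq3$. If $v_i=3$ then $p_i$ is satellite. If in addition $i<N$, then $p_{i+1}$ is free, since otherwise its blow-up would separate $E_i$ from an earlier component.

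\jump

The field will have
\[
k_i:=2-v_i-A\cdot E_i
\]
singular points on $E_i$ away from the other components of $D$, whenever this integer is nonnegative. To compute it, let $\varepsilon_i\in\{0,1\}$ be the parity of $d_i$, and let $s_i:=\sum_{j\to i}\varepsilon_j$. Adjunction and \eqref{eq:KD} give
\[
v_i-2=(K_S+D)\cdot E_i=d_i-\sum_{j\to i}d_j=-2A\cdot E_i+\varepsilon_i-s_i,
\]
and therefore
\begin{equation}\label{eq:parity}
2k_i=2-v_i-\varepsilon_i+s_i .
\end{equation}

Call $E_i$ \emph{dicritical} if $k_i<0$, and \emph{invariant} otherwise. As $k_i$ is an integer, \eqref{eq:parity} shows that
\begin{equation}\label{eq:dicritical}
E_i\text{ is dicritical}\iff v_i=3,\quad\varepsilon_i=1,\quad s_i=0 .
\end{equation}
In this case $k_i=-1$ and $A\cdot E_i=0$, and $e_i=d_i$ is odd. The component $E_N$ is dicritical. Two dicritical components never meet, because $j\to i$ and $\varepsilon_j=1$ force $s_i>0$.

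\begin{lemma}\label{lem:graph}
Every connected component $G$ of the union of the invariant curves contains an $E_i$ with $k_i>0$.
\end{lemma}

\begin{proof}
Suppose that $k_i=0$ throughout $G$. The last curve of $G$ meets a later one, which must be dicritical. Hence $s_i>0$ for some $E_i\subset G$. Take the least such $i$. By \eqref{eq:parity}, $v_i+\varepsilon_i\geq3$.

If $\varepsilon_i=1$, then $v_i\geq2$, so $E_i$ meets some $E_h$ with $h<i$. Since $i\to h$, we have $s_h>0$. Thus $E_h$ is invariant and lies in $G$, against the choice of $i$.

If $\varepsilon_i=0$, then $v_i=3$. So $p_i$ is satellite, $e_i=d_i$ is even, and $p_{i+1}$ is free. All later blow-ups thus take place away from $E_0,\dots,E_{i-1}$. It follows that $E_0\cup\dots\cup E_i$ is connected, and that for $h<i$ the proximity equality $e_h=\sum_{j\to h}e_j$ involves only indices $j\leq i$. By descending induction, $e_i,\dots,e_0$ are all even. Hence $E_0,\dots,E_i$ are invariant, and $E_0\subset G$. But $v_0=1$ and $\varepsilon_0=0$, so \eqref{eq:parity} gives $k_0>0$, a contradiction.
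\end{proof}

The next lemma provides the residues of the foliation. Put $m_i:=-E_i^2$, and write $j\sim i$ when $j\neq i$ and $E_j$ meets $E_i$.

\begin{lemma}\label{lem:residues}
There are rational numbers $c_i$ such that $c_i=0$ if $E_i$ is dicritical, and
\[
c_i>0,\qquad m_ic_i=k_i+\sum_{j\sim i}c_j\qquad\text{if $E_i$ is invariant.}
\]
\end{lemma}

\begin{proof}
By negative definiteness, there is a rational divisor $Z=\sum c_iE_i$, supported on the invariant curves, with $Z\cdot E_i=-k_i\leq0$ for each of them. These are the required equations. Write $Z=Z_+-Z_-$, with $Z_\pm$ effective and without common components. Then $0\geq Z\cdot Z_-\geq-Z_-^2$, so $Z_-=0$.

If $c_i=0$ for an invariant $E_i$, its equation forces $k_i=0$ and $c_j=0$ for all $j\sim i$. This propagates through the connected component containing $E_i$, and contradicts Lemma \ref{lem:graph}.
\end{proof}

\begin{proposition}\label{prop:extremal}
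There is a branch $(C',\zero)$, equisingular to $(C,\zero)$, for which $\mu-\tau=\sum_i\lfloor d_i^2/4\rfloor$.
\end{proposition}

\begin{proof}
We first build the resolution of $C'$, together with a line bundle $\LL$ of vector fields, and then blow it down.

\jump

\emph{The pieces.} Let $U_i$ be the total space of $\OO_{\mathbb{P}^1}(-m_i)$, with zero section $E_i'$. It has charts $(u,x)$ and $(u',x')=(1/u,u^{m_i}x)$, where $x$ is the fibre coordinate. Mark one point of $E_i'$ for each $j\sim i$, and give it the weight $c_j$. If $E_i$ is invariant, mark $k_i$ further points, of weight $1$. The marked points $u=t$ are taken distinct and finite, and $w_t$ denotes their weights.

If $E_i$ is invariant, consider the form
\[
\omega_i=c_i\frac{dx}{x}+\sum_tw_t\frac{du}{u-t}
=c_i\frac{dx'}{x'}+\sum_tw_t\,d\log(1-tu').
\]
The two expressions agree because $\sum_tw_t=m_ic_i$, by Lemma \ref{lem:residues}. Since $c_i\neq0$, the holomorphic terms can be absorbed locally by rescaling the fibre coordinate. So near each point of $E_i'$ there are a linear fibre coordinate $\xi$, and a base coordinate $\eta$ centred at the point, in which $\omega_i=c_i\,d\xi/\xi$ at an unmarked point and $\omega_i=c_i\,d\xi/\xi+w_t\,d\eta/\eta$ at a marked one. Let $\LL$ be the line bundle of vector fields annihilated by $\omega_i$ which is generated by $\partial_\eta$ near the unmarked points and by
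\begin{equation}\label{eq:generator}
w_t\,\xi\partial_\xi-c_i\,\eta\partial_\eta
\end{equation}
near the marked ones. Projection to the base identifies $\LL|_{E_i'}$ with the sheaf of vector fields on $\mathbb{P}^1$ that vanish at the $v_i+k_i$ marked points. Its degree is $2-v_i-k_i$, that is,
\begin{equation}\label{eq:degree}
\deg\LL|_{E_i'}=A\cdot E_i .
\end{equation}

If $E_i$ is dicritical, let $\LL$ be generated by $x\partial_x=x'\partial_{x'}$. Then \eqref{eq:degree} holds, both sides being zero. Near a marked point, \eqref{eq:generator} is again a generator, with $\xi=x$ and $\eta=u-t$. Indeed $c_i=0$, and $w_t>0$ because the exceptional curves meeting $E_i$ are invariant.

\jump

\emph{The gluing.} Shrink each $U_i$ to a disc bundle of small radius $\rho$, for a metric equal to $|\xi|$ near the marked points. For $i\sim j$, identify the bidiscs $\{|\xi|,|\eta|<\rho\}$ at the corresponding marked points of $U_i$ and $U_j$ by exchanging $\xi$ and $\eta$. This plumbing yields a smooth complex surface $S'$. The exchange carries $c_j\xi\partial_\xi-c_i\eta\partial_\eta$ to $-(c_i\xi\partial_\xi-c_j\eta\partial_\eta)$, so the bundles $\LL$ glue.

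Let $\widetilde C'$ be the fibre of $U_N$ over an unmarked point outside the bidiscs, and put $D':=\widetilde C'+\sum_iE_i'$. We claim that $\LL$ is a subbundle of $T(-\log D')$, that is, each of its local generators is part of a Saito basis. This is clear for $x\partial_x$ on the dicritical pieces, which include $U_N$, and for $\partial_\eta$ at the unmarked points of the invariant pieces. Where an invariant $E_i'$ meets another component, a Saito basis is $\xi\partial_\xi,\eta\partial_\eta$, and the coefficient $c_i$ in \eqref{eq:generator} is nonzero. At the remaining marked points a Saito basis is $\xi\partial_\xi,\partial_\eta$, and $w_t=1$. This proves the claim.

\jump

\emph{The blow-down.} The components of $D'$ cross normally, with the same weighted dual graph as those of $D$. By Castelnuovo's criterion, a smooth rational curve of self-intersection $-1$ on a smooth complex surface is the exceptional curve of a point blow-up \cite[III.4]{BHPV}. So $E_N',\dots,E_0'$ can be contracted in turn, exactly as $E_N,\dots,E_0$ are. We obtain a smooth surface germ, in which the image of $\widetilde C'$ is a branch $C'$ with the same proximities and multiplicities as $C$.

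Let $\theta_1,\theta_2$ be a Saito basis of $C'$. It lifts to a meromorphic frame of $T(-\log D')$, in which the slope of $\LL$ is a meromorphic function or is identically infinite. Meromorphic functions on a punctured ball in $\CC^2$ extend over the origin, so this slope is $h_2/h_1$ for some germs $h_1,h_2$ without common factor.

The field $\theta=h_1\theta_1+h_2\theta_2$ then lifts to a meromorphic section of $\LL$. Since $\LL$ is a subbundle, the divisor of this section is $A_\theta$, and $z(\widetilde\theta)=0$. By \eqref{eq:degree}, $A_\theta\cdot E_i'=A\cdot E_i$ for every $i$. The intersection form is nondegenerate, so $a_i=\lfloor d_i/2\rfloor$. Proposition \ref{prop:index} now gives, for the branch $C'$,
\[
\mu-\tau=\sum_i\big\lfloor d_i^2/4\big\rfloor+z(\theta)\geq\sum_i\big\lfloor d_i^2/4\big\rfloor .
\]
The opposite inequality is Corollary \ref{cor:bound}.
\end{proof}

\noindent\textbf{Example.} For the class of the branch $(t^9,t^{12}+t^{17})$, the data of the construction are
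\[
\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\ \hline
e_i&9&3&3&3&3&2&1&1\\
d_i&7&2&3&3&2&1&1&1\\
v_i&1&1&2&3&2&1&2&3\\
k_i&1&1&0&-1&1&1&0&-1\\
c_i&1/4&2/3&1/3&0&2/5&1/3&1/5&0
\end{array}
\]
The dicritical components are $E_3$ and $E_7$. The branch $C'$ has $\mu=98$ and $\tau=98-18=80$.

\section{The minimal Tjurina number and the Dimca--Greuel question}

We can now prove \eqref{eq:main}, together with the form in which it is stated in \cite{AABM}. Put $\sigma(k):=(k-2)(k-4)/4$ for even $k$, and $\sigma(k):=(k-3)^2/4$ for odd $k$.

\begin{theorem}\label{thm:main}
In the equisingularity class of a singular plane branch of multiplicity $n$,
\begin{align*}
\tau_{min}&=\mu-\sum_p\big\lfloor d_p^2/4\big\rfloor\\
&=\sigma(n)+\frac{n^2+3n-6}{2}
+\sum_{p\ \mathrm{free}}\frac{(e_p-1)(e_p+2)+2\sigma(e_p+1)}{2}\\
&\hspace{42mm}+\sum_{p\ \mathrm{sat.}}\frac{e_p(e_p-1)+2\sigma(e_p+2)}{2}.
\end{align*}
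\end{theorem}

\begin{proof}
The first equality is Corollary \ref{cor:bound} combined with Proposition \ref{prop:extremal}. For either parity of $d$ one has $\lfloor d^2/4\rfloor=d(d-1)/2-\sigma(d+2)$. Hence, by \eqref{eq:milnor},
\[
\tau_{min}=\sum_p\Big(e_p(e_p-1)-\frac{d_p(d_p-1)}{2}+\sigma(d_p+2)\Big).
\]
It remains to substitute $d_p=n-2$ at the origin, $d_p=e_p-1$ at the free points and $d_p=e_p$ at the satellite points.
\end{proof}

The infinitely near points of the branch that are not blown up by $\pi$ are free of multiplicity one, and their terms vanish. The sums may therefore be taken over all its infinitely near points. Read in this way, the formula also gives the correct value $0$ for a smooth branch.

\jump

The answer to Question \ref{q:DG} does not depend on Section \ref{sec:branch}, and so it does not need irreducibility.

\begin{corollary}\label{cor:DG}
Every reduced germ of plane curve of multiplicity $n\geq2$ satisfies
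\[
4\tau-3\mu\geq2n-3+\sum_{p\ \mathrm{free}}(e_p-1)>0 .
\]
In particular, $\mu/\tau<4/3$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:bound}, $4\tau-3\mu=\mu-4(\mu-\tau)\geq\mu-\sum_pd_p^2$. The difference $e_p(e_p-1)-d_p^2$ equals $3n-4$ at the origin, $e_p-1$ at a free point and $-e_p$ at a satellite point. Using both equalities in \eqref{eq:milnor},
\begin{align*}
\mu-\sum_pd_p^2&=3n-4+\sum_{p\ \mathrm{free}}(e_p-1)-(n-b)-b+1\\
&=2n-3+\sum_{p\ \mathrm{free}}(e_p-1).\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Remark.} The deduction in \cite{AABM} can now be reversed. By the results of Teissier, Wall and Mattei recalled in \cite[\S\S 3--4]{AABM}, the generic component of the moduli space of a branch has dimension $\tau_{min}-\mu+\sum_pd_p(d_p-1)/2$. By Theorem \ref{thm:main} this equals $\sum_p\sigma(d_p+2)$, which is Genzmer's dimension formula \cite{Gen}.

\end{document}
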